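\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}_\infty}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pc}{Pc}

\begin{document}

\title[Sharp Tits alternatives for graph products]{Free product quotients and sharp Tits alternatives for graph products}
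\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a subgroup of an arbitrary graph product of groups either lies in a direct sum of conjugates of vertex groups, infinite cyclic groups and infinite dihedral groups, or maps onto a non-trivial, non-dihedral free product. With two exceptions, the free factors can be taken to be subgroups of vertex groups. We deduce a necessary and sufficient condition for a graph product to satisfy the Strong Tits Alternative, and we determine exactly when the hypothesis on cardinals in the theorem of Antol\'in and Minasyan can be removed. We also obtain optimal bounds, independent of the graph, for the length of free bases and for growth rates. In a finitely generated right angled Coxeter group, every subgroup is virtually abelian or has a subgroup of index $4$ mapping onto the free group of rank $2$.
\end{abstract}

\maketitle
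\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finitely generated linear group that is not virtually solvable contains the free group $\F$ of rank $2$, by a theorem of J.~Tits \cite{Tits}. In some classes of groups one can find free quotients as well as free subgroups. Thus G.~Noskov and E.~Vinberg \cite{NV} showed that a subgroup of a finitely generated Coxeter group, unless it is virtually abelian, is \emph{large}: one of its finite index subgroups maps onto $\F$.

Y.~Antol\'in and A.~Minasyan \cite{AM} studied such alternatives in graph products, and we use their terminology. Let $\Gamma$ be a simplicial graph with vertex set $V$, and let $G_v$, $v\in V$, be non-trivial groups. The \emph{graph product} $G$ is the largest quotient of the free product of the \emph{vertex groups} $G_v$ in which $G_u$ commutes with $G_v$ whenever $u$ and $v$ are adjacent. This notation is kept throughout, and $\Gamma$ may be infinite.

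Let $\cI$ be a non-empty collection of cardinals. A group $H$ is \emph{$\cI$-generated} if $\rank(H)\le\mu$ for some $\mu\in\cI$, and \emph{$\cI^-$-generated} if $\rank(H)+1\le\mu$ for some $\mu\in\cI$. Given a class of groups $\cC$, a group satisfies the \emph{Tits Alternative relative to $(\cI,\cC)$} if each of its $\cI$-generated subgroups outside $\cC$ contains $\F$. The \emph{Strong} Tits Alternative asks these subgroups to be large, and the \emph{Strongest} asks them to map onto $\F$. We write $\Z_k=\Z/k\Z$ and $\D=\Z_2*\Z_2$. The following conditions on $(\cI,\cC)$ come from \cite{AM}:
\begin{itemize}
\item[(P0)] $\cC$ is closed under isomorphisms;
\item[(P1)] $\cC$ contains all $\cI$-generated subgroups of its members;
\item[(P2)] $\cC$ contains the direct product of any two of its $\cI$-generated members;
\item[(P3)] $\Z\in\cC$;
\item[(P4)] $\Z_2\in\cC$ implies $\D\in\cC$;
\item[(P5)] each non-trivial $\cI$-generated member of $\cC$ has a proper subgroup of finite index.
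\end{itemize}

For finite $\Gamma$, the main theorems of \cite{AM} say that the three alternatives pass from the vertex groups to $G$. The first needs (P0)--(P4). The Strong one needs (P0)--(P5) and the assumption that $\cI$ contains an infinite cardinal or all the finite ones. The Strongest one needs an indicability condition on $\cC$.

There has been further work in several directions. For a finite graph with at least two vertices that is not a join, Minasyan and D.~Osin \cite{MO} proved that a subgroup lying in no proper parabolic subgroup is virtually cyclic or acylindrically hyperbolic. A.~Martin and P.~Przytycki \cite{MP} recovered a version of the first alternative from actions on cube complexes. Antol\'in and I.~Foniqi \cite{AF} established the Strongest Tits Alternative in finite index subgroups of even Artin groups of FC type. E.~Fioravanti and A.~Kerr \cite[Section 5.3]{FK} made the first alternative effective, with a bound on word length that depends on the finite graph $\Gamma$.

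Our main result describes the subgroups of $G$ with no assumption on the graph, the vertex groups or the number of generators.

\begin{df}\label{df:elem}
A subgroup of $G$ is \emph{elementary} if it is contained in an internal direct sum (restricted direct product) $\bigoplus_{v\in C}E_v\leqslant G$, where $C\subseteq V$ is a clique and each $E_v$ is conjugate to $G_v$, infinite cyclic or infinite dihedral.
\end{df}

By a \emph{non-dihedral free product} we mean a group $A*B$ with $|A|\ge3$ and $|B|\ge2$. An \emph{irreducible component} of $\Gamma$ is the vertex set of a connected component of the complement graph.

\begin{thmA}
Every non-elementary subgroup $H$ of a graph product $G$ maps onto a non-dihedral free product. More precisely, there is an irreducible component $W$ of $\Gamma$, with $|W|\ge2$, for which one of the following holds:
\begin{enumerate}
\item[(i)] $H$ maps onto $A*B$, where $A\leqslant G_u$ and $B\leqslant G_v$ for some $u,v\in W$ (possibly equal), $|A|\ge3$ and $|B|\ge2$;
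\item[(ii)] $H$ maps onto $\Z*\Z_2$ or $(\Z_2\times\Z_2)*\Z_2$, and $G_w$ contains an involution for some $w\in W$.
\end{enumerate}
\end{thmA}

The proof uses the parabolic subgroups and the reduction procedure of \cite{AM}. In fact the argument for \cite[Theorem 6.4]{AM} implicitly produces a free product quotient of a subgroup of index at most $2$ in $H$. The new points in Theorem A are that $H$ itself has such a quotient, that the factors are identified, and that the graph is arbitrary. The first two are what make the results below sharp.

Neither group in (ii) can be omitted. Both are non-elementary subgroups of right angled Coxeter groups, where (i) cannot occur, and neither maps onto the other, as one sees by abelianizing.

\begin{cor}\label{cor:racg}
Let $H$ be a subgroup of a finitely generated right angled Coxeter group. If $H$ is not virtually abelian, then it maps onto $\Z*\Z_2$ or $(\Z_2\times\Z_2)*\Z_2$, and it has a subgroup of index $4$ that maps onto $\F$.
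\end{cor}

The index $4$ is best possible (Example \ref{ex:index}). Corollary \ref{cor:index} gives a bound for other vertex groups.

\begin{cor}\label{cor:alt}
Suppose that $(\cI,\cC)$ satisfies {\rm(P0)--(P4)} and that $\Gamma$ has no infinite cliques. Each of the following properties holds for $G$ if it holds for all the vertex groups:
\begin{enumerate}
\item[(a)] every $\cI$-generated subgroup outside $\cC$ maps onto a non-dihedral free product;
\item[(b)] the Tits Alternative relative to $(\cI,\cC)$;
\item[(c)] the Strongest Tits Alternative relative to $(\cI,\cC)$, provided that every non-trivial $\cI^-$-generated group in $\cC$ maps onto $\Z$.
\end{enumerate}
\end{cor}

For finite graphs, (b) and (c) are Theorems A and C of \cite{AM}; in (c), condition (P4) is automatic once $\cI$ contains a cardinal greater than $1$. Infinite cliques have to be excluded: take for $\cC$ the free abelian groups of finite rank, $\cI=\{\aleph_0\}$ and $G=\bigoplus_{\mathbb N}\Z$.

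For the Strong Tits Alternative we get a criterion that applies to each individual graph product and to every $\cI$.

\begin{thmB}
Suppose that $(\cI,\cC)$ satisfies {\rm(P0)--(P4)}, that $\Gamma$ has no infinite cliques, and that the vertex groups satisfy the Strong Tits Alternative relative to $(\cI,\cC)$. Consider the following conditions, imposed for every irreducible component $W$ with $|W|\ge2$, every $v\in W$ and every non-trivial $\cI^-$-generated subgroup $A\leqslant G_v$:
\begin{itemize}
\item[(Q1)] $A$ has a proper subgroup of finite index;
\item[(Q2)] if $|A|\ge3$ and some $G_w$, $w\in W$, contains an involution, then $A$ has a subgroup of finite index at least $3$.
\end{itemize}
If these conditions hold, then $G$ satisfies the Strong Tits Alternative relative to $(\cI,\cC)$. If $\F\notin\cC$, the converse is also true.
\end{thmB}

One might expect the assumption on $\cI$ in \cite[Theorem B]{AM} to be superfluous. It is for subgroups with at most three generators, but not for any larger bound.

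\begin{thmC}
The following are equivalent for a non-empty collection of cardinals $\cI$.
\begin{enumerate}
\item[(i)] For every class $\cC$ such that $(\cI,\cC)$ satisfies {\rm(P0)--(P5)}, the Strong Tits Alternative relative to $(\cI,\cC)$ is preserved by graph products over finite graphs.
\item[(ii)] There is no integer $n\ge4$ that is the largest element of $\cI$.
\end{enumerate}
\end{thmC}

The classes $\cC$ in our counterexamples contain $\F$, as (P0)--(P5) allow. We do not know whether this can be avoided.

Finally, Theorem A gives an effective alternative with an absolute constant, even for positive words.

\begin{thmD}
If a subset $X$ of a graph product generates a non-elementary subgroup, then two elements of $X\cup X^2\cup X^3\cup X^4$ freely generate a free group of rank $2$.
\end{thmD}

The length $4$ cannot be lowered, even when $X=X^{-1}$ (Example \ref{ex:length}). Theorem D removes the dependence on the graph from the effective alternative of Fioravanti and Kerr; see Corollary \ref{cor:eff}. Their method goes through short loxodromic elements, whose length, as they show, admits no absolute bound.

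A finitely generated non-dihedral free product has exponential growth rate at least $\sqrt2$ for every finite generating set \cite[Theorem 4]{Mann}, and at least $(1+\sqrt5)/2$ unless it is $\Z_3*\Z_2$ \cite[Theorem 1]{BT}. Growth rates do not increase in quotients, so Theorem A has the following immediate consequence, in which both bounds are attained (Example \ref{ex:index}).

\begin{cor}\label{cor:growth}
A finitely generated non-elementary subgroup of a graph product has growth rate at least $\sqrt2$ for every finite generating set. The rate is at least $(1+\sqrt5)/2$ if no vertex group has an element of order $3$.
\end{cor}

Section \ref{sec:prelim} collects facts about free products and states the results that we need from \cite{AM}. In Section \ref{sec:elem} we show that being non-elementary is detected on a finite subgraph, and in Section \ref{sec:quot} we prove Theorem A. Theorems B and C are proved in Section \ref{sec:BC}, and Theorem D in Section \ref{sec:short}. Section \ref{sec:ex} contains the small cancellation construction used for Theorem C, and the examples showing that our constants are optimal.

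\section{Preliminaries}\label{sec:prelim}

\subsection{Free products}
By the Kurosh Subgroup Theorem, a subgroup of a free product is conjugate into a factor, is infinite cyclic, or is itself a free product of two non-trivial groups. By the Grushko--Neumann Theorem, $\rank(A*B)=\rank(A)+\rank(B)$. In particular, if $A$ and $B$ are non-trivial and $A*B$ is $\cI$-generated, then $A$ and $B$ are $\cI^-$-generated. Schreier's formula gives
\begin{equation}\label{eq:schreier}
\rank(A_0)+1\le 2\rank(A)\quad\text{whenever }|A:A_0|=2 .
\end{equation}
Both formulas remain true for infinite ranks. See \cite{LS,Serre} for these facts.

\begin{lemma}\label{lem:index}
Suppose that $A$ and $B$ have subgroups of finite indices $a$ and $b$ respectively, where $a\ge b\ge2$ and $a\ge3$. Put $d=6$ if $(a,b)=(3,2)$, and $d=a$ otherwise. Then $A*B$ has a subgroup of index $d$ that maps onto $\F$.
\end{lemma}

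\begin{proof}
Consider a transitive action of $A*B$ on $d$ points, in which $A$ has $o_A$ orbits and $B$ has $o_B$ orbits. The quotient of the Bass--Serre tree by a point stabilizer has $d$ edges and $o_A+o_B$ vertices. So the stabilizer maps onto a free group of rank $d-o_A-o_B+1$.

If $(a,b)=(3,2)$, take the product of the two coset actions; the rank is $6-2-3+1=2$. Otherwise let $A$ act transitively on $a$ points. If $b\ge3$, let $B$ act transitively on $b$ of them and fix the rest; the rank is $b-1\ge2$. If $b=2$, then $a\ge4$, and we let $B$ have two orbits of size $2$ and fix the rest; the rank is $2$.
\end{proof}

\begin{rem}\label{rem:notlarge}
A large group has a finite quotient in which some subgroup maps onto the symmetric group $S_4$. Hence a group all of whose finite quotients are metabelian is not large. This applies to $A*B$ if $A$ has no proper subgroup of finite index and $B$ is cyclic. It also applies if $A$ has no subgroup of finite index at least $3$ and $B=\Z_2$, since every finite quotient is then a quotient of $\D$.
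\end{rem}

\subsection{Graph products}
For $S\subseteq V$, let $G_S$ be the subgroup generated by the $G_v$ with $v\in S$. It is the graph product over the subgraph $\Gamma_S$ spanned by $S$, and killing the other vertex groups defines a retraction $\rho_S\colon G\to G_S$. A conjugate of $G_S$ is a \emph{parabolic subgroup of type $S$}. We call $S$, or $\Gamma_S$, \emph{irreducible} if $S\ne\emptyset$ and the complement of $\Gamma_S$ is connected.

\begin{lemma}[Antol\'in--Minasyan]\label{lem:AM}
The following hold in any graph product of non-trivial groups.
\begin{enumerate}
\item[(a)] If $gG_Tg^{-1}\leqslant G_S$, then $T\subseteq S$ and $gG_Tg^{-1}=hG_Th^{-1}$ for some $h\in G_S$.
\item[(b)] For a finitely generated subgroup $K$ there is a smallest parabolic subgroup $\pc(K)$ containing $K$, and its type is finite.
\item[(c)] Let $\Gamma$ be finite and irreducible with $|V|\ge2$, and let $H\leqslant G$ lie in no proper parabolic subgroup. If $H$ does not contain $\F$, then $H\cong\Z$ or $H\cong\D$, and $H$ has finite intersection with every proper parabolic subgroup.
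\item[(d)] If $G$ contains an involution, then so does some vertex group.
\end{enumerate}
\end{lemma}

In \cite{AM} these are, respectively, Lemma 3.7 with Corollary 3.8, Corollary 3.6 with Proposition 3.10, Theorem 4.1 with Lemma 3.16, and Corollary 5.9.

By (a), the type of a parabolic subgroup is well defined, and nested parabolic subgroups of the same type coincide. Also, $P=gG_Sg^{-1}$ is a graph product whose parabolic subgroups are exactly the parabolic subgroups of $G$ contained in $P$. If $S$ is finite and $S_1,\dots,S_k$ are the irreducible components of $\Gamma_S$, then $P$ is the direct product of the subgroups $gG_{S_i}g^{-1}$, which we call the \emph{factors} of $P$. By (a), every parabolic subgroup of $P$ of irreducible type lies in exactly one factor. In particular the factors do not depend on the choice of $g$.

\begin{prop}[{\cite[Proposition 5.8]{AM}}]\label{prop:AM}
Let $K\leqslant H\leqslant G$, with $K$ finitely generated. There are a graph product $G'$ over a finite graph $\Delta$, whose vertex groups are isomorphic to vertex groups of $G$, and a homomorphism $\varphi\colon H\to G'$, such that $\varphi$ is injective on $K$ and $\rho_{\{t\}}(\varphi(H))\ne\{1\}$ for every vertex $t$ of $\Delta$. If the type of $\pc(K)$ is irreducible and has at least two vertices, then the same is true of $\Delta$.
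\end{prop}

\begin{lemma}\label{lem:embed}
Let $W$ be an irreducible component with $|W|\ge2$, and let $u,v\in W$, possibly equal. Then the free product $G_u*G_v$ embeds in $G$.
\end{lemma}

\begin{proof}
Choose a walk $u=u_0,u_1,\dots,u_k=v$ in the complement graph, with $k\ge1$. Put $g=g_1\cdots g_{k-1}$, where $1\ne g_i\in G_{u_i}$. A non-empty alternating product of non-trivial elements of $G_u$ and $gG_vg^{-1}$ is spelled by a word whose consecutive syllables belong to distinct non-adjacent vertices. Such a word is reduced, so it is non-trivial by Green's Normal Form Theorem \cite[Theorem 3.9]{Green}.
\end{proof}

\section{Elementary subgroups}\label{sec:elem}

\begin{prop}\label{prop:detect}
Let $H\leqslant G$ be non-elementary. Then there are a finitely generated subgroup $K\leqslant H$ and a finite irreducible set $S\subseteq V$, with $|S|\ge2$, such that $\rho_S(K)$ contains $\F$ and lies in no proper parabolic subgroup of $G_S$.
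\end{prop}

\begin{proof}
Assume that there are no such $K$ and $S$. We show that $H$ is elementary. In this proof $K$ and $K'$ denote finitely generated subgroups of $H$, and a parabolic subgroup is called \emph{wide} if its type has at least two vertices.

Let $P=gG_Sg^{-1}$ be a factor of $\pc(K)$, and let $K_P$ be the projection of $K$ to $P$. By the minimality of $\pc(K)$, the group $K_P$ lies in no proper parabolic subgroup of $P$. The retraction $\rho_S$ kills the other factors of $\pc(K)$, and it maps $P$ onto $G_S$ by conjugation with $\rho_S(g)g^{-1}$. So our assumption and Lemma \ref{lem:AM}(c) show that $K_P\cong\Z$ or $K_P\cong\D$ whenever $P$ is wide.

Let $K\leqslant K'$. Each factor $P$ of $\pc(K)$ lies in a unique factor $P'$ of $\pc(K')$. We claim that $P=P'$ if $P$ is wide. Let $Q$ be the product of those factors of $\pc(K)$ that lie in $P'$; this is a parabolic subgroup of $P'$. The projection of $K$ to $P'$ is contained in $Q\cap K'_{P'}$, and it maps onto the infinite group $K_P$. Since $P'$ is wide, Lemma \ref{lem:AM}(c) gives $Q=P'$. The type of $P'$ is irreducible, so $Q$ has only one factor, and $P=P'$.

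Let $\mathcal P$ be the set of all factors of all the subgroups $\pc(K)$, ordered by inclusion. The subgroups $K$ form a directed family, so the claim shows that wide members of $\mathcal P$ are maximal. A member that properly contains another is wide. Hence every member lies in a maximal one. A maximal member that is a factor of $\pc(K)$ is also a factor of $\pc(K')$ for all $K'\geqslant K$. Therefore any finitely many maximal members are distinct factors of one parabolic subgroup. It follows that the maximal members generate their direct sum, and that choosing one vertex from the type of each gives a clique. This direct sum contains $H$.

A maximal member that is not wide is a conjugate of a vertex group. If $P$ is wide, the projection of $H$ to $P$ is the directed union of the groups $K_P$, taken over those $K$ for which $P$ is a factor of $\pc(K)$. This union does not contain $\F$ and lies in no proper parabolic subgroup of $P$. By Lemma \ref{lem:AM}(c) it is isomorphic to $\Z$ or $\D$. Thus $H$ is elementary.
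\end{proof}

\begin{lemma}\label{lem:elem}
Suppose that $(\cI,\cC)$ satisfies {\rm(P0)--(P4)}, that $\Gamma$ has no infinite cliques, and that all finite $\cI$-generated subgroups of the vertex groups belong to $\cC$. Then every elementary $\cI$-generated subgroup $H\notin\cC$ of $G$ maps onto a subgroup of a vertex group that does not belong to $\cC$.
\end{lemma}

\begin{proof}
By (P1) and (P3) we have $H\ne\{1\}$, so cyclic groups are $\cI$-generated. Let $H\leqslant E_1\times\dots\times E_k$ as in Definition \ref{df:elem}, and let $H_i$ be the projection of $H$ to $E_i$. If all the $H_i$ belonged to $\cC$, then (P0)--(P2) and induction on $j$ would put the projection of $H$ to $E_1\times\dots\times E_j$ in $\cC$ for every $j$. So $H_i\notin\cC$ for some $i$, and $E_i\notin\cC$ by (P1). By (P3), $E_i\not\cong\Z$. If $E_i\cong\D$, then $\Z_2\in\cC$ by Lemma \ref{lem:AM}(d) and the hypothesis, which contradicts (P4). Hence $E_i$ is conjugate to a vertex group.
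\end{proof}

\begin{rem}\label{rem:reduce}
Each of the alternatives in Corollary \ref{cor:alt} and Theorem B, assumed for the vertex groups, implies the hypothesis on finite subgroups in Lemma \ref{lem:elem}. Moreover, the property that the alternative demands of subgroups outside $\cC$ passes from a quotient of $H$ to $H$. So these results need only be proved for non-elementary subgroups.
\end{rem}

\section{Free product quotients}\label{sec:quot}

The next lemma is the step that avoids passing to a subgroup of index $2$. Rather than letting $H$ act on the Bass--Serre tree of an amalgam decomposition of $G$, where edge stabilizers of order $2$ may occur, we split the full preimage of $\rho_R(H)$.

\begin{lemma}\label{lem:split}
Let $\Gamma$ be finite and irreducible, and let $v\in V$ be such that $R=V-\{v\}$ is irreducible and $|R|\ge2$. Suppose that $H\leqslant G$ is not virtually cyclic, and that $D=\rho_R(H)$ is virtually cyclic and lies in no proper parabolic subgroup of $G_R$. Then $H$ is a non-dihedral free product.
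\end{lemma}

\begin{proof}
We begin with a general observation. Let a group $J$ act on a set $\Omega$, with stabilizers $J_\omega$ and a set of orbit representatives $\Omega_0$. Let $B_\omega$, $\omega\in\Omega$, be copies of $G_v$, permuted by $J$. Then
\begin{equation}\label{eq:wreath}
\bigl(\ast_{\omega\in\Omega}B_\omega\bigr)\rtimes J\;\cong\;
\bigl\langle J,\ B_\omega\ (\omega\in\Omega_0)\ \big|\ [J_\omega,B_\omega]=1\ (\omega\in\Omega_0)\bigr\rangle .
\end{equation}
Indeed, the natural map from right to left has an inverse, which sends $B_{j\omega}$ to $jB_\omega j^{-1}$ for $j\in J$ and $\omega\in\Omega_0$. The relations make this well defined.

Let $L\subseteq R$ be the set of neighbours of $v$. As $\Gamma$ is irreducible, $L\ne R$. For $J=G_R$ and $\Omega=G_R/G_L$, the right-hand side of \eqref{eq:wreath} is $G$, and the projection to $J$ is $\rho_R$. Consequently
\[
\rho_R^{-1}(D)=\bigl(\ast_{\omega\in\Omega}B_\omega\bigr)\rtimes D .
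\]
By Lemma \ref{lem:AM}(c), $D$ is isomorphic to $\Z$ or $\D$, and every stabilizer $D_\omega$ is finite, being the intersection of $D$ with a conjugate of $G_L$ in $G_R$. We now apply \eqref{eq:wreath} with $J=D$.

If $D\cong\Z$, all the stabilizers are trivial, and $\rho_R^{-1}(D)=D*K_1$, where $K_1$ is a free product of some of the $B_\omega$. If $D=\gen s*\gen t\cong\D$, choose orbit representatives whose stabilizers are $\gen s$, $\gen t$ or $\{1\}$. Let $K_s$, $K_t$ and $K_1$ be the free products of the corresponding groups $B_\omega$; some of these may be trivial. Then
\[
\rho_R^{-1}(D)=\bigl(\gen s\times K_s\bigr)*\bigl(\gen t\times K_t\bigr)*K_1 .
\]
In both cases each free factor is cyclic or has finite image under $\rho_R$. Hence $H$ is not conjugate into a free factor. Since $H$ is not virtually cyclic, the Kurosh Subgroup Theorem completes the proof.
\end{proof}

\begin{prop}\label{prop:first}
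Let $H\leqslant G$ be non-elementary. There is an irreducible component $W$, with $|W|\ge2$, such that $H$ maps onto a non-dihedral free product that embeds in a graph product of copies of groups $G_w$, $w\in W$.
\end{prop}

\begin{proof}
Take $K$ and $S$ from Proposition \ref{prop:detect}, and let $W$ be the irreducible component containing $S$. Apply Proposition \ref{prop:AM} to $\rho_S(K)\leqslant\rho_S(H)\leqslant G_S$. Replacing $H$ by its image, we may assume that $\Gamma$ is finite and irreducible, that $|V|\ge2$, that $H$ contains $\F$, and that $\rho_{\{v\}}(H)\ne\{1\}$ for all $v\in V$. For $T\subseteq V$, each proper parabolic subgroup of $G_T$ is killed by $\rho_{\{v\}}$ for some $v\in T$. So $\rho_T(H)$ lies in no such subgroup.

Among the irreducible sets $T\subseteq V$ with $|T|\ge2$ for which $\rho_T(H)$ is not virtually cyclic, choose a minimal one. We claim that $\rho_T(H)$ is a non-dihedral free product. If $|T|=2$, then $G_T$ is the free product of two vertex groups, and the claim follows from the Kurosh Subgroup Theorem. If $|T|\ge3$, let $v$ be a leaf of a spanning tree of the complement of $\Gamma_T$. Then $R=T-\{v\}$ is irreducible, and $\rho_R(H)$ is virtually cyclic by minimality. So Lemma \ref{lem:split} applies to $\rho_T(H)\leqslant G_T$.
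\end{proof}

It remains to replace the two free factors by smaller quotients without arriving at $\D$.

\begin{lemma}\label{lem:small}
Let $Q$ be a non-trivial subgroup of a graph product.
\begin{enumerate}
\item[(a)] $Q$ maps onto a non-trivial subgroup of a vertex group.
\item[(b)] If $|Q|\ge3$, then $Q$ maps onto $\Z$, onto $\Z_2\times\Z_2$, or onto a subgroup of a vertex group having at least three elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the argument of \cite[Proposition 5.11]{AM}: apply Proposition \ref{prop:AM} to $Q$ and a non-trivial cyclic subgroup $K$, and note that $\Delta$ must have a vertex.

For (b), suppose that $Q$ has no quotient of the first or the third kind. If $Q$ is non-elementary, then by Proposition \ref{prop:first} and (a) it maps onto a free product of two non-trivial subgroups of vertex groups. Each of these is a quotient of $Q$, so has order $2$, and $Q$ maps onto $\Z_2\times\Z_2$. If $Q\leqslant\bigoplus_{v\in C}E_v$ is elementary, then its projection to each $E_v$ is infinite dihedral or has order at most $2$. So $Q$ maps onto $\D$, or else it is an abelian group of exponent $2$ with at least three elements. Either way it maps onto $\Z_2\times\Z_2$.
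\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:first}, $H$ maps onto $Q_1*Q_2$, where $|Q_1|\ge3$, $|Q_2|\ge2$, and both groups lie in a graph product of copies of groups $G_w$, $w\in W$. By Lemma \ref{lem:small}(a), $Q_2$ maps onto a non-trivial subgroup of some $G_w$, $w\in W$. If this subgroup has at least three elements, apply Lemma \ref{lem:small}(a) to $Q_1$ to obtain (i). If it has order $2$, apply Lemma \ref{lem:small}(b) to $Q_1$ to obtain (i) or (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:racg}]
Here elementary subgroups are virtually abelian, and case (i) of Theorem A is impossible. Both $\Z$ and $\Z_2\times\Z_2$ have a subgroup of index $4$, so Lemma \ref{lem:index} applies with $(a,b)=(4,2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alt}]
By Remark \ref{rem:reduce} it is enough to consider a non-elementary $\cI$-generated subgroup $H$. Theorem A gives (a). It also gives (b), because a non-dihedral free product contains $\F$. In (c), every non-trivial $\cI^-$-generated subgroup of a vertex group maps onto $\Z$. Since $H$ is not cyclic, cyclic groups are $\cI^-$-generated, so the vertex groups have no involutions. Thus we are in case (i) of Theorem A. The groups $A$ and $B$ are $\cI^-$-generated, and therefore $H$ maps onto $\Z*\Z$.
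\end{proof}

\begin{cor}\label{cor:index}
Suppose that every non-trivial finitely generated subgroup of every vertex group has a proper subgroup of index at most $m$. Then every finitely generated non-elementary subgroup of $G$ has a subgroup of index at most $2m$ that maps onto $\F$.
\end{cor}

\begin{proof}
In case (ii) of Theorem A, index $4\le2m$ suffices. In case (i), choose proper subgroups of index at most $m$ in $A$ and $B$. If one of the indices is at least $3$, Lemma \ref{lem:index} gives index at most $\max\{m,6\}\le2m$. If both are $2$, the subgroup chosen in $A$ is non-trivial and finitely generated. So $A$ has a subgroup of index between $4$ and $2m$, and Lemma \ref{lem:index} applies again.
\end{proof}

\section{Proofs of Theorems B and C}\label{sec:BC}

\begin{proof}[Proof of Theorem B]
Assume (Q1) and (Q2). By Remark \ref{rem:reduce} we must show that a non-elementary $\cI$-generated subgroup $H$ is large. The groups in case (ii) of Theorem A are large, so let $W$, $A$ and $B$ be as in case (i). Then $\rank(A)+\rank(B)\le\mu$ for some $\mu\in\cI$, and both groups have proper subgroups of finite index by (Q1). By Lemma \ref{lem:index} it suffices to find a subgroup of finite index at least $3$ in one of them.

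If some $G_w$, $w\in W$, contains an involution, (Q2) provides such a subgroup of $A$. Otherwise both $A$ and $B$ have at least three elements, and by symmetry we may assume that $\rank(A)\le\rank(B)$. Let $A_0$ be a proper subgroup of finite index in $A$; we are done unless its index is $2$. In that case $A_0\ne\{1\}$, and \eqref{eq:schreier} gives
\[
\rank(A_0)+1\le2\rank(A)\le\rank(A)+\rank(B)\le\mu .
\]
So (Q1) applies to $A_0$, and yields a subgroup of finite index at least $4$ in $A$.

Conversely, suppose that $\F\notin\cC$ and that $A\leqslant G_v$ violates one of the conditions. If it violates (Q1), then it is infinite, and we let $B$ be a non-trivial cyclic subgroup of $G_v$. Otherwise it violates (Q2), and we let $B\leqslant G_w$ have order $2$. The non-dihedral free product $A*B$ is $\cI$-generated and embeds in $G$ by Lemma \ref{lem:embed}. It is not large, by Remark \ref{rem:notlarge}. It contains $\F$, which is $\cI$-generated because $\rank(A*B)\ge2$. So $A*B\notin\cC$ by (P1), and the Strong Tits Alternative fails for $G$.
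\end{proof}

\begin{proof}[Proof of Theorem C]
Assume (ii). Let $(\cI,\cC)$ satisfy (P0)--(P5), and let the vertex groups satisfy the Strong Tits Alternative. Then every non-trivial $\cI$-generated subgroup of a vertex group has a proper subgroup of finite index. This gives (Q1). It also gives (Q2), once we know that a subgroup $A_0$ of index $2$ in an $\cI^-$-generated group is $\cI$-generated. That follows from \eqref{eq:schreier} if $\cI$ contains an infinite cardinal or arbitrarily large finite ones. Otherwise $\cI$ has a largest element $n\le3$, and $\rank(A_0)\le2(n-1)-1\le n$. Now (i) follows from Theorem B.

Next suppose that the largest element of $\cI$ is an integer $n\ge4$. Proposition \ref{prop:U} below provides a torsion-free group $U$ with $n-1$ generators whose only proper subgroup of finite index, $N$, has index $2$, and such that all $n$-generated subgroups of $N$ are free. Let $\cC$ consist of the groups that embed in $U^k\times\D^k$ for some $k$. Conditions (P0)--(P4) are clear. A non-trivial $n$-generated subgroup of $U$ is free or maps onto $U/N$, so it has a proper subgroup of finite index. So does any non-trivial subgroup of $\D$. Projecting to a direct factor, we obtain (P5).

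All subgroups of $U$ and of $\Z_2$ lie in $\cC$, so both groups satisfy the Strong Tits Alternative relative to $(\cI,\cC)$. Their free product $U*\Z_2$ is $n$-generated, and it is not large by Remark \ref{rem:notlarge}. Its involutions generate a free product of infinitely many copies of $\Z_2$, whereas the involutions of a group in $\cC$ generate a metabelian subgroup. Hence $U*\Z_2\notin\cC$, and (i) fails.
\end{proof}

\section{Free subgroups generated by short words}\label{sec:short}

In this section groups act on a simplicial tree $\cT$ without inversions and with trivial edge stabilizers. So a non-trivial elliptic element fixes exactly one vertex, and a subgroup preserving a line embeds in $\D$. We write $\|g\|$ for the translation length of $g$, and call two elements a \emph{free pair} if they freely generate $\F$. That such actions yield free pairs of bounded length is well known; see \cite{CS} for acylindrical actions in general. Our task is to reach length $4$ with positive words. The case analysis is modelled on that of M.~Bucher and A.~Talambutsa \cite{BT}.

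\begin{lemma}\label{lem:axes}
Let $g$ and $h$ be hyperbolic elements whose axes are distinct and have $\delta$ edges in common. Then $\delta\le\|g\|+\|h\|$. If $\|g\|=\|h\|$, then $\delta\le\|g\|$ and $g^2,h^2$ is a free pair.
\end{lemma}

\begin{proof}
Inverting $h$ if necessary, assume that $g$ and $h$ translate in the same direction along the common part. If $\delta>\|g\|+\|h\|$, then $gh$ and $hg$ agree on an edge. So $g$ and $h$ commute, and their axes coincide. If $\delta>\|g\|=\|h\|$, then $g$ and $h$ agree on an edge, so $g=h$. This proves the inequalities. The last assertion follows from the ping-pong criterion \cite[Lemma 11]{BT}: two hyperbolic elements are a free pair if the overlap of their axes is shorter than both translation lengths.
\end{proof}

\begin{lemma}\label{lem:pingpong}
Let $a$ fix a vertex $p$, and let $D$ be a subgroup in which no non-trivial element fixes $p$. Let $E$ be the set of first edges of the geodesics $[p,dp]$, $1\ne d\in D$. If distinct edges of $E$ lie in distinct $\gen a$-orbits, then $\gen{a,D}=\gen a*D$. The assumptions on $D$ hold, with $|E|\le1$, if $D$ preserves a subtree not containing $p$.
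\end{lemma}

\begin{proof}
Let $g=d_1a_1d_2\cdots a_{k-1}d_k$, with non-trivial $d_i\in D$ and $a_i\in\gen a$. Concatenate the segments $[p,d_1p]$, $d_1a_1[p,d_2p]$, and so on. The resulting path from $p$ to $gp$ has no backtracking, because $a_iE\cap E=\emptyset$. So $gp\ne p$, which proves the first assertion.

Suppose that $D$ preserves a subtree not containing $p$, and let $e$ be the edge at $p$ that points towards it. An element of $D$ fixing $p$ fixes $e$, so it is trivial. For $1\ne d\in D$, the vertices $p$ and $dp$ are equally far from the subtree, so $[p,dp]$ begins with $e$.
\end{proof}

Call a subgroup \emph{small} if it fixes a vertex or preserves a line. Cyclic and infinite dihedral subgroups are small.

\begin{lemma}\label{lem:two}
If $K=\gen{x,y}$ is not small, then two positive words of length at most $4$ in $x$ and $y$ form a free pair.
\end{lemma}

\begin{proof}
Suppose first that $xy$ is hyperbolic. Its conjugate $yx=x^{-1}(xy)x$ has a different axis, since otherwise $K$ would preserve that line. So $(xy)^2,(yx)^2$ is a free pair by Lemma \ref{lem:axes}.

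Now let $a=xy$ fix a vertex $p$. Then $a\ne1$ and $xp\ne p$. We claim that $K=\gen a*\gen b$, where $b=a^{-i}x$ for some $i\in\Z$ (compare \cite[Proposition 15]{BT}). Let $e^+$ and $e^-$ be the first edges of $[p,xp]$ and $[p,x^{-1}p]$. If they lie in distinct $\gen a$-orbits, then $x$ is hyperbolic with $p$ on its axis, and Lemma \ref{lem:pingpong} applies with $D=\gen x$ and $E=\{e^+,e^-\}$. If $e^+=a^ie^-$, put $b=a^{-i}x$. Then $[p,bp]$ and $[p,b^{-1}p]$ both begin with $e^-$. So $p$ is neither fixed by $b$ nor on its axis, and the last part of Lemma \ref{lem:pingpong} applies with $D=\gen b$. This proves the claim.

We now have $x=a^ib$ and $y=b^{-1}a^{1-i}$. Since $K\not\cong\D$, it preserves no line in the Bass--Serre tree of $\gen a*\gen b$, which we use from here on. If $a^i\notin\{1,a\}$, then $x$ and $y$ have translation length $2$ and distinct axes, so $x^2,y^2$ is a free pair. If $a^i=1$, replace $(x,y,a)$ by $(y^{-1},x^{-1},a^{-1})$. This is harmless, since positive words in the new pair are inverses of positive words in the old one. We are left with the case
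\[
x=ab,\qquad y=b^{-1}.
\]
If $b^2=1$, then $x$ and $yxy=ba$ have translation length $2$ and distinct axes, so $x^2,yx^2y$ is a free pair.

Suppose that $b^2\ne1$. Put $h=xy^2=ab^{-1}$ and $w=h^{-1}x^4=b^2(ababa)b$. For $j\ne0$ we can write $h^j=ucv^{-1}$, where $u,v\in\{1,b\}$ and the normal form of $c$ begins and ends with a non-trivial element of $\gen a$. The same holds for $w^j$, with $u,v\in\{b^2,b^{-1}\}$. This is immediate unless $b^3=a^2=1$, and in that case it follows from the identity
\[
(ababa)^j=ab\,(ab^2)^{j-1}aba\qquad(j\ge1).
\]
The sets $\{1,b\}$ and $\{b^2,b^{-1}\}$ are disjoint. So in an alternating product of non-zero powers of $h$ and $w$, consecutive subwords $c$ are separated by non-trivial elements of $\gen b$, and the product is non-trivial. Thus $h,w$ is a free pair, and so is $xy^2,x^4$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Two elements form a free pair if their images in a quotient do. So by Theorem A we may assume that $X$ generates a non-dihedral free product, acting on its Bass--Serre tree $\cT$, and that $1\notin X$. The group $\gen X$ is not small. By Lemma \ref{lem:two} we may assume that any two elements of $X$ generate a small subgroup.

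No element of $X$ is hyperbolic, since its axis would be preserved by all of $X$. Two elements of $X$ with distinct fixed vertices preserve a line and act on it as reflections. As $X$ has no common fixed vertex, it consists of involutions. Choose $x,y\in X$ with distinct fixed vertices, let $\ell$ be the line that they preserve, and choose $z\in X$ with $z\ell\ne\ell$. Interchanging $x$ and $y$ if necessary, assume that the vertex $p$ fixed by $x$ is not fixed by $z$. Then $x$ and $z$ preserve a line $\ell'\ne\ell$. The lines $\ell$ and $\ell'$ are the axes of $xy$ and $xz$, and $x$ reflects both in $p$. This configuration is symmetric in $y$ and $z$, so we may assume that $\|xy\|\le\|xz\|$.

The distance from $p$ to $zp$ is $\|xz\|$. If $zp\in\ell$, then $\ell\cap\ell'$ contains the segment $[zp,xzp]$, of length $2\|xz\|$. This contradicts the first inequality of Lemma \ref{lem:axes} if $\|xy\|<\|xz\|$, and the second if $\|xy\|=\|xz\|$. So the vertex $zp$, which is fixed by $zxz$, is not on $\ell$. The group $\gen{x,yxy}=\gen x*\gen{yxy}$ preserves $\ell$, and Lemma \ref{lem:pingpong} gives
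\[
\gen{x,yxy,zxz}=\gen x*\gen{yxy}*\gen{zxz}.
\]
Hence $xyxy,\,xzxz$ is a free pair.
\end{proof}

Say that a group satisfies the Tits Alternative relative to $(\cI,\cC)$ \emph{with constant $k$} if, for every subset $X$ such that $\gen X\notin\cC$ and $|X|\le\mu$ for some $\mu\in\cI$, two words of length at most $k$ in $X^{\pm1}$ form a free pair. Lemma \ref{lem:elem} for elementary subgroups and Theorem D for the others give the following.

\begin{cor}\label{cor:eff}
Suppose that $(\cI,\cC)$ satisfies {\rm(P0)--(P4)} and that $\Gamma$ has no infinite cliques. If all the vertex groups satisfy the Tits Alternative relative to $(\cI,\cC)$ with constant $k$, then $G$ satisfies it with constant $\max\{k,4\}$.
\end{cor}

\section{A small cancellation construction and two examples}\label{sec:ex}

We now construct the groups used in the proof of Theorem C. Freeness of subgroups is proved by the method of minimal graphs, due to G.~Arzhantseva and A.~Ol'shanskii \cite{AO,Arz}. They applied it to generic finite presentations. We use an explicit infinite family of relators, which leaves room to destroy finite quotients.

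\begin{prop}\label{prop:U}
For every $n\ge4$ there are a torsion-free group $U$ with $n-1$ generators and a subgroup $N\leqslant U$ of index $2$ such that
\begin{itemize}
\item $N$ is the only proper subgroup of finite index in $U$;
\item every $n$-generated subgroup of $N$ is free.
\end{itemize}
\end{prop}

\begin{proof}
Let $F$ be the free group on a set $Y$ of $m=n-1\ge3$ letters, two of which are $a$ and $b$. Let $F^+$ be the subgroup of words of even length. Put $L=4m+4$, let $Z$ be the set of reduced words of length $L$ that begin and end with $a$, and set
\[
M=|Z|,\qquad \lambda=\frac1{100M(L+2)(3m+2)},\qquad q_i=\frac{2^{i+2}}{\lambda}\quad(i\ge1).
\]

\smallskip\noindent\textbf{The relators.}
Let $z_1,z_2,\dots$ run through $Z$ periodically, with period $M$. The $k$th \emph{block} is the word $w_k=z_k^k\,b^{2k}$, of length $k(L+2)$. Put $s_i=w_{q_i}w_{q_i+1}\cdots w_{2q_i-1}$. No block is used twice, since $q_{i+1}=2q_i$.

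Let $R_1,R_2,\dots$ be the normal subgroups of finite index in $F$ that do not contain $F^+$. For each $i$ there is a letter $y_i\in Y^{\pm1}-\{a^{-1}\}$ such that
\[
r_i=a\,y_i\,s_i\notin R_i .
\]
Otherwise all these letters, including $b$ and $b^{-1}$, would be equal modulo $R_i$, which would force $F^+\leqslant R_i$. The words $r_i$ are cyclically reduced and have even length. Let $U=\gen{Y\mid r_1,r_2,\dots}$, and let $N$ be the image of $F^+$. Then $|U:N|=2$. By the choice of the $r_i$, every normal subgroup of finite index in $U$ contains $N$, and hence so does every subgroup of finite index.

Writing $q=q_i$, we have
\begin{equation}\label{eq:length}
q^2(L+2)<|r_i|\le2q^2(L+2).
\end{equation}
For $k\ge q_1$, the word $ab^{2k}a$ occurs exactly once in the whole family of cyclic words $r_j^{\pm1}$. So no relator is a proper power, and a piece of $r_i$ contains no such word. A piece of $r_i$ is therefore covered by two cyclically consecutive blocks and the prefix $ay_i$, and its length is at most $4q(L+2)<\lambda|r_i|$. Thus the presentation satisfies $C'(\lambda)$. As $\lambda<1/8$, the group $U$ is torsion-free \cite[Theorem V.10.1]{LS}. By Greendlinger's Lemma \cite[Theorem V.4.4]{LS}, a non-empty reduced word that is trivial in $U$ shares a subword of length greater than $(1-3\lambda)|r_i|$ with some cyclic word $r_i^{\pm1}$.

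\smallskip\noindent\textbf{A minimal graph.}
Let $H\leqslant N$ be non-trivial and $n$-generated. Consider finite connected graphs with oriented edges labelled by $Y$, whose first Betti number is at most $n$, and whose fundamental group maps onto a conjugate of $H$ in $U$. Choose such a graph $\Theta$ with as few edges as possible, and let $\beta\le m+1$ be its first Betti number. By minimality, $\Theta$ is folded and all its vertices have degree at least $2$. Closed paths have even length, since $H\leqslant N$, so no edge is a loop. Moreover
\[
\sum_{o}(\deg o-2)=2\beta-2\le2m,
\]
where $o$ runs over the vertices. Hence there are at most $2m$ \emph{branch vertices}, that is, vertices of degree at least $3$. Since $m\ge3$, at most one vertex has the maximal possible degree $2m$.

We claim that some $z\in Z$ cannot be read along any path starting at a branch vertex. Suppose that a non-empty reduced word can be read from a vertex $o$. After appending at most one letter, the path ends at a vertex of degree less than $2m$, because there are no loops. Appending a letter that cannot be read at that vertex gives a reduced word that cannot be read from $o$. Start with the word $a$ and do this for the branch vertices in turn. The result has length at most $4m+1$, so it extends to a word $z\in Z$, as claimed.

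We will show that $\pi_1(\Theta)\to U$ is injective, so that $H$ is free. Suppose not. By Greendlinger's Lemma there are a relator $r=r_i$, a cyclic permutation $uu'$ of $r$ with $1\le|u'|<3\lambda|r|$, and a reduced path $\gamma$ in $\Theta$ with label $u$. Put $q=q_i$. We estimate the number of vertices visited by $\gamma$ in two ways.

\smallskip\noindent\textbf{The upper bound.}
Cut $\Theta$ into arcs at the branch vertices and at the two ends of $\gamma$. There are at most $(2m+2)+\beta-1\le3m+2$ arcs, and $\gamma$ is a concatenation of whole arcs.

Suppose that $\gamma$ traverses an arc $e$ of length at least $3\lambda|r|$. It does so only once, since otherwise the label of $e$ would be a piece. Attach a new path $\gamma'$ with label $u'$ from the end of $\gamma$ to its start, and then delete the interior of $e$. The closed path $\gamma\gamma'$ has trivial label in $U$ and passes exactly once through each of $\gamma'$ and $e$. So neither operation disconnects the graph or changes the image of its fundamental group in $U$. The new graph has first Betti number $\beta$ and fewer edges than $\Theta$, a contradiction.

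Thus all arcs traversed by $\gamma$ are shorter than $3\lambda|r|$. By \eqref{eq:length}, the number of vertices visited by $\gamma$ is at most
\begin{equation}\label{eq:upper}
1+3\lambda(3m+2)|r|\le1+\frac{6q^2}{100M}<\frac{q^2}{2M}.
\end{equation}

\smallskip\noindent\textbf{The lower bound.}
For each $k$ with $q<k<2q$ and $z_k=z$, the relator $r$ has a subword $bz^kb$ inside $w_{k-1}w_k$. There are at least $q/M-2$ such $k$. By \eqref{eq:length}, the word $u'$ meets at most $6\lambda q+2$ blocks, and each block meets at most two of these subwords. So $u$ contains $bz^kb$ for at least
\[
\frac qM-12\lambda q-6\ge\frac q{2M}
\]
different values $k>q$.

Let $f$ be the partial map on the vertices of $\Theta$ given by reading $z$. It is well defined and injective because $\Theta$ is folded, and its domain contains no branch vertex. A subpath of $\gamma$ labelled $bz^kb$ passes through vertices $o_0,\dots,o_k$ with $f(o_j)=o_{j+1}$. The vertex $o_0$ is in the domain of $f$, so it has degree $2$, and its edges are an incoming $b$-edge and an outgoing $a$-edge. As $z$ ends with $a$, the vertex $o_0$ is not in the image of $f$. The vertex $o_k$ has an incoming $a$-edge and an outgoing $b$-edge. It is not in the domain of $f$, for otherwise it would also have an outgoing $a$-edge and be a branch vertex.

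Therefore $o_0,\dots,o_k$ are distinct and form a whole orbit of $f$. Orbits of different sizes are disjoint, so $\gamma$ visits at least $q\cdot q/(2M)$ vertices. This contradicts \eqref{eq:upper} and completes the proof.
\end{proof}

We finish by checking that the constants in the Introduction cannot be improved. The two groups below are graph products of finite cyclic groups and are not virtually abelian, so each is a non-elementary subgroup of itself.

\begin{Ex}\label{ex:index}
Let $A$ and $B$ be finite, and let $K$ have finite index $d$ in $A*B$. The quotient of the Bass--Serre tree by $K$ has $d$ edges and at least $d/|A|+d/|B|$ vertices. A homomorphism from $K$ to $\F$ kills the vertex stabilizers, so it factors through the fundamental group of this graph. If it is onto, then
\[
d\Bigl(1-\frac1{|A|}-\frac1{|B|}\Bigr)\ge1 .
\]
This gives $d\ge4$ for the right angled Coxeter group $(\Z_2\times\Z_2)*\Z_2$, and $d\ge6$ for $\Z_3*\Z_2$. So Corollary \ref{cor:racg} is sharp, and so is Corollary \ref{cor:index} for $m=2$ and $m=3$. For the standard generators, the growth series of these two groups are
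\[
\frac{(1+t)^2}{1-t-t^2}\qquad\text{and}\qquad\frac{(1+t)(1+2t)}{1-2t^2}.
\]
Their growth rates are $(1+\sqrt5)/2$ and $\sqrt2$, the two bounds of Corollary \ref{cor:growth}.
\end{Ex}

\begin{Ex}\label{ex:length}
Let $G=\gen{a,b\mid a^2=b^3=1}$ and $X=\{a,b,b^{-1}\}$. Every element of infinite order and length at most $3$ has the form $uav^{-1}$, where $u$ and $v$ are distinct elements of $\gen b$. Inversion interchanges $u$ and $v$, and any two $2$-element subsets of $\gen b$ intersect. So, up to inversion, two such elements are $g=uav^{-1}$ and $h=uaw^{-1}$. Then $(g^{-1}h)^3=1$, and $g,h$ is not a free pair. Hence the length $4$ in Theorem D is optimal.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{AF} Y. Antol\'in, I. Foniqi, \emph{Subgroups of even Artin groups of FC-type}, arXiv:2305.17292.

\bibitem{AM} Y. Antol\'in, A. Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. 704 (2015), 55--83; arXiv:1111.2448.

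\bibitem{Arz} G. N. Arzhantseva, \emph{On groups in which subgroups with a fixed number of generators are free}, Fundam. Prikl. Mat. 3 (1997), 675--683.

\bibitem{AO} G. N. Arzhantseva, A. Yu. Ol'shanskii, \emph{The class of groups all of whose subgroups with lesser number of generators are free is generic}, Mat. Zametki 59 (1996), 489--496.

\bibitem{BT} M. Bucher, A. Talambutsa, \emph{Exponential growth rates of free and amalgamated products}, Israel J. Math. 212 (2016), 521--546. Statements are numbered as in arXiv:1209.4071.

\bibitem{CS} F. Cerocchi, A. Sambusetti, \emph{Local topological rigidity of non-geometric $3$-manifolds}, arXiv:1705.06213.

\bibitem{FK} E. Fioravanti, A. Kerr, \emph{Short positive loxodromics in graph products}, arXiv:2410.06751.

\bibitem{Green} E. R. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{LS} R. C. Lyndon, P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

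\bibitem{Mann} A. Mann, \emph{The growth of free products}, J. Algebra 326 (2011), 208--217.

\bibitem{MP} A. Martin, P. Przytycki, \emph{Tits alternative for Artin groups of type FC}, arXiv:1906.07393.

\bibitem{MO} A. Minasyan, D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015), 1055--1105.

\bibitem{NV} G. A. Noskov, E. B. Vinberg, \emph{Strong Tits alternative for subgroups of Coxeter groups}, J. Lie Theory 12 (2002), 259--264.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\end{thebibliography}

\end{document}
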